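\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\mR}{\mathcal R}
\newcommand{\mF}{\mathcal F}
\newcommand{\mD}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\begin{abstract}
Let $H=(-\Delta)^\alpha+V$ on $\R^n$, with $\alpha>1$ and $n>2\alpha$. We give a short, self-contained proof of the theorem of Erdo\u{g}an, Goldberg and Green that the wave operators of $H$ are bounded on $L^p(\R^n)$, $1\le p\le\infty$. After a dyadic localization in frequency, the Born series converges at high energy however large the potential is. The remaining energies are covered by one integration by parts estimate. We also show that the threshold for the Lebesgue exponent in the smoothness hypothesis is sharp, which corrects a misprint in the original statement.
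\end{abstract}

\title[Wave operators for fractional Schr\"odinger operators]{A short proof of the $L^p$-continuity of wave operators for fractional Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This paper concerns scattering for the fractional Schr\"odinger equation
$$
i\partial_t\psi=H\psi,\qquad H=H_0+V,\qquad H_0=(-\Delta)^\alpha,
$$
on $\R^n$. Here $H_0$ has symbol $|\xi|^{2\alpha}$ and $V$ is real. Throughout, $\alpha>1$ and $n>2\alpha$, so that $n\geq3$. Integer values of $\alpha$ are allowed. For the short-range potentials below, Cook's criterion gives the existence of the wave operators
$$
W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}
$$
on $L^2$, see \cite{RS,ZHZ}. They intertwine $H_0$ and $H$, so $L^p$ bounds for them carry estimates for the free evolution over to the perturbed one.

Our conventions are $\la x\ra=(1+|x|^2)^{1/2}$ and $\mF f(\xi)=\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. The symbol $\les$ denotes inequality up to a constant, and $a\pm$ stands for $a\pm\eps$ with some small $\eps>0$. As in \cite{EGG}, zero energy is called regular if the only distributional solution of $H\psi=0$ in the following class is $\psi=0$: the class is $\la x\ra^{\alpha+}L^2$ for $n\le4\alpha$, and $L^2$ for $n>4\alpha$. Put $n_\star=n+4$ for odd $n$ and $n_\star=n+3$ for even $n$. We give a new proof of the main result of Erdo\u{g}an, Goldberg and Green, \cite[Theorem 1.2]{EGG}.

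\begin{theorem}\label{thm:main}
Let $\alpha>1$ and $n>2\alpha$, and let $V:\R^n\to\R$ have the following properties.
\begin{enumerate}[i)]
\item There is $\beta>n_\star$ with $|V(x)|\les\la x\ra^{-\beta}$.
\item If $n=4\alpha-1$, then $\la x\ra^{1+}V$ lies in the Sobolev space $H^{0+}$.
\item If $n>4\alpha-1$, then $\mF(\la x\ra^\sigma V)\in L^q$ for some $1\le q<\frac{n-1}{n-2\alpha}$ and $\sigma>\frac2q$.
\item Zero energy is regular, and no positive number is an eigenvalue of $H$.
\end{enumerate}
Then $W_\pm$ have bounded extensions to $L^p(\R^n)$ for every $1\le p\le\infty$.
\end{theorem}

Condition iii) needs a comment. In \cite{EGG} it is printed with the exponent $\frac{n-1-\delta}{n-2\alpha-\delta}$, $0<\delta\ll1$, which is slightly larger than $\frac{n-1}{n-2\alpha}$. The proof there, at the end of Section~2, uses $q=\frac{n-1-\delta}{n-2\alpha}$ instead, and the printed requirement $\sigma>\frac{2n-4\alpha}{n-1-\delta}$ is exactly $\sigma>\frac2q$ for this $q$. Theorem~\ref{thm:main} contains that case. The printed exponent must be read as a misprint, because the statement is false with it:

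\begin{prop}\label{prop:sharp}
Let $\alpha>1$, $n>4\alpha-1$ and $q>\frac{n-1}{n-2\alpha}$. There is a real, bounded, compactly supported $V$ satisfying iv), with $\mF(\la x\ra^\sigma V)\in L^q$ for all $\sigma$, for which $W_\pm$ are unbounded on $L^\infty$.
\end{prop}

The dispersive and Strichartz estimates that follow from Theorem~\ref{thm:main} can be found in \cite{EGG}. That paper also has a separate theorem on small potentials without pointwise decay, which we do not treat.

The $L^p$ theory of wave operators began with Yajima's work \cite{Yaj} on $-\Delta+V$. Beceanu and Schlag \cite{Bec,BS} later proved structure formulas in $\R^3$ by a Wiener algebra method. Erdo\u{g}an and Green \cite{EG1,EG2} treated $(-\Delta)^m+V$ for integers $m>1$ and $n>2m$, and \cite{EGG} extends their argument to non-integer powers. For recent work on threshold obstructions in integer order, see \cite{CMY,CSWY1,CSWY2}. The proof in \cite{EGG} estimates finitely many Born terms over all energies, and then a remainder, separately at low and at high energy. It relies on the resolvent bounds and limiting absorption principle of \cite{EGGdisp} and on the high energy analysis of \cite{EG1}.

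We start from the Lippmann--Schwinger form of the stationary representation. For $\mu\ge0$ define
$$
\mR_0(\mu)g=G_\mu*g,\qquad G_\mu=\mF^{-1}\big[(|\xi|^{2\alpha}-\mu^{2\alpha}-i0)^{-1}\big].
$$
Thus $G_0(x)=c|x|^{2\alpha-n}$, and $G_\mu(x)=\mu^{n-2\alpha}G_1(\mu x)$ for $\mu>0$. These kernels lie in $L^1+L^\infty$ by Lemma~\ref{lem:G} below. With $e_\eta(x)=e^{ix\cdot\eta}$, we will show that
\begin{equation}\label{eq:stat}
W_-f=(2\pi)^{-n}\int_{\R^n}\big(I+\mR_0(|\eta|)V\big)^{-1}e_\eta\,\widehat f(\eta)\,d\eta,\qquad \widehat f\in C_c^\infty(\R^n\setminus\{0\}).
\end{equation}
Since $W_+f=\overline{W_-\overline f}$, only $W_-$ has to be considered. Fix a smooth nonincreasing function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\varphi(\mu)=\chi(\mu)-\chi(2\mu)$ and $\Pi_\lambda=\varphi(\sqrt{-\Delta}/\lambda)$. We estimate $(I-W_-)\Pi_\lambda$ for each $\lambda\in2^{\mathbb Z}$, and this localization is what shortens the proof.

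At frequency $\lambda$, the quotient of the resolvent symbols of $H_0$ and $-\Delta$ is, up to a weight, the Fourier transform of a single measure of mass $O(\lambda^{-\gamma})$ with $\gamma>0$. Yajima's computation for the Laplacian then bounds the $J$th Born term by $(C_V\lambda^{-\gamma})^J$. So the whole Born series converges for large $\lambda$. There is no remainder to estimate, and no high energy limiting absorption principle is needed. For bounded $\lambda$ we invert $I+\mR_0(\mu)V$ on a space of continuous functions. This avoids iterating the resolvent identity and separating $n<4\alpha$ from $n\ge4\alpha$. Scaling supplies the factor $\lambda^{n-2\alpha}$ that makes the pieces summable.

Several ingredients are borrowed. Writing Born terms as superpositions of reflections, and estimating them by the Hausdorff--Young and Hardy inequalities, is due to Yajima \cite{Yaj}. The quotient of symbols appears in \cite{EG1,EGG}, as a family of multipliers in one variable, and in resolvent estimates such as \cite{BCL}. Dyadic norms on $V$ are used in \cite{Bec,BS}, and summing the Born series at high energy is familiar in one dimension \cite{DF}. The Schur test \eqref{eq:schur} and the subtraction of the zero energy term follow \cite{EG1,EG2,EGG}. Section~\ref{sec:inv} adapts classical arguments of Ikebe \cite{Ike} and Agmon \cite{Agm}. Proposition~\ref{prop:sharp} is modelled on the counterexamples in \cite{GV,EGGcounter}. The proof of Theorem~\ref{thm:main} quotes only textbook facts.

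Section~\ref{sec:Born} bounds the localized Born terms. Section~\ref{sec:low} treats all energies below an arbitrary threshold, using a lemma on the inverse in \eqref{eq:stat} that is proved in Section~\ref{sec:inv}. Section~\ref{sec:high} sums the series and completes the proof of Theorem~\ref{thm:main}. Proposition~\ref{prop:sharp}, which the theorem does not use, is proved in Section~\ref{sec:sharp}.

\section{Born Series}\label{sec:Born}

Expanding the inverse in \eqref{eq:stat} formally produces the operators
$$
W_Jf=(2\pi)^{-n}\int_{\R^n}\big(-\mR_0(|\eta|)V\big)^Je_\eta\,\widehat f(\eta)\,d\eta,\qquad J\geq1.
$$
Let $V_1=\chi(|x|)V$ and $V_L=\varphi(|x|/L)V$ for $L=2,4,8,\dots$, and define
$$
\|V\|_{X_q}=\sum_L L^{2/q}\|\widehat{V_L}\|_q .
$$
In this section $q$ is any exponent with
\begin{equation}\label{eq:q}
\frac{n-1}{n-2}\le q\le2,\qquad \gamma:=\frac{n-1}q-(n-2\alpha)>0.
\end{equation}

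\begin{theorem}\label{thm:Born}
There is $C=C(n,\alpha,q)$ such that for all $V\in L^1\cap L^\infty$, $\lambda>0$, $J\ge1$ and $1\le p\le\infty$,
$$
\big\|(\mR_0(|\eta|)V)^Je_\eta\big\|_\infty\le\big(C\lambda^{-\gamma}\|V\|_{X_q}\big)^J,\qquad
\|W_Jf\|_p\le\big(C\lambda^{-\gamma}\|V\|_{X_q}\big)^J\|f\|_p.
$$
Here $\lambda/2\le|\eta|\le2\lambda$, and $f$ is a Schwartz function with $\widehat f$ supported in that annulus.
\end{theorem}

The proof uses three lemmas. The first is standard.

\begin{lemma}\label{lem:FT}
\begin{enumerate}[(a)]
\item Let $m(\xi,\eta)$ be smooth on $(\R^n\setminus\{0\})\times\R^\ell$, $\ell\ge0$, and vanish for large $|\eta|$. Suppose that, for some $c>0$ and all multi-indices $a,b$,
$$|\partial_\xi^a\partial_\eta^bm|\les|\xi|^{-|a|}\min(|\xi|^c,|\xi|^{-c}).$$
Then $\mF^{-1}m\in L^1(\R^{n+\ell})$.
\item If $0<s<n$ and $|\partial^am(\xi)|\les|\xi|^{-s-|a|}$ on $\R^n\setminus\{0\}$ for all $a$, then $\mF^{-1}m$ is a function, smooth for $x\ne0$, and $|\mF^{-1}m(x)|\les|x|^{s-n}$.
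\end{enumerate}
\end{lemma}

\begin{proof}
Split $m$ into the pieces $\varphi(|\xi|/\lambda)m$, $\lambda\in2^{\mathbb Z}$, and rescale $\xi$. In (a), the inverse transform of a piece has $L^1$ norm $O(\min(\lambda^c,\lambda^{-c}))$. In (b) it is $O(\lambda^{n-s}\la\lambda x\ra^{-M})$ for every $M$, and each derivative costs a factor $\lambda$. Now sum in $\lambda$.
\end{proof}

For $\eta\neq0$ let
$$
P(k,\eta)=\frac{|k+\eta|^2-|\eta|^2}{|k+\eta|^{2\alpha}-|\eta|^{2\alpha}}.
$$
This function is positive, and it is smooth except at $k=-\eta$. Hence, as distributions in $k$,
\begin{equation}\label{eq:factor}
\frac1{|k+\eta|^{2\alpha}-|\eta|^{2\alpha}-i0}=\frac{P(k,\eta)}{|k|^2+2k\cdot\eta-i0}.
\end{equation}
Set $\theta=n-2-\frac{n-1}q$. By \eqref{eq:q}, $\theta\ge0$ and $\theta+2-2\alpha=-\gamma$.

\begin{lemma}\label{lem:nu}
For each $\lambda>0$ there is a complex measure $\nu_\lambda$ on $\R^{2n}$, of total variation $O(\lambda^{-\gamma})$, such that
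$$
|k|^\theta P(k,\eta)=\int e^{i(a\cdot k+b\cdot\eta)}\,d\nu_\lambda(a,b),\qquad k\in\R^n,\quad\lambda/2\le|\eta|\le2\lambda.
$$
\end{lemma}

\begin{proof}
The left side is homogeneous of degree $-\gamma$ in $(k,\eta)$, so we may take $\lambda=1$. Multiply it by a cutoff in $C_c^\infty(\{\eta\neq0\})$ that equals one on the annulus. The product is smooth off the disjoint sets $k=0$ and $k=-\eta$. Split it into three parts by a smooth partition of unity.

Near $k=0$ it is $|k|^\theta$ times a function in $C_c^\infty$. It is therefore in $C_c^\infty$ if $\theta=0$, and Lemma~\ref{lem:FT}(a) applies with $c=\theta$ otherwise. Near $k=-\eta$, use the variables $\xi=k+\eta$ and $\eta$, and write $P=|\eta|^{2-2\alpha}+(P-|\eta|^{2-2\alpha})$. The first term contributes a function in $C_c^\infty$, and the lemma applies to the second with $c=2$. The remaining part is a smooth symbol of order $-\gamma$ in $k$, and the lemma applies with $c=\gamma$.
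\end{proof}

Now let $U_j\in C_c^\infty$ be supported in $|x|\le3L_j$, where $L_j\ge1$ and $1\le j\le J$. With $k_0=0$, $\omega\in(S^{n-1})^J$ and $t\in\R^J$, define
\begin{align*}
K(k_1,\dots,k_J)&=\prod_{j=1}^J\widehat{U_j}(k_j-k_{j-1}),\\
F(\omega,t)&=\int_{(0,\infty)^J}e^{-is\cdot t}K(s_1\omega_1,\dots,s_J\omega_J)\prod_{j=1}^Js_j^{\frac{n-1}q}\,ds.
\end{align*}

\begin{lemma}\label{lem:F}
We have $\|F\|_{L^1(d\omega\,dt)}\le C^J\prod_{j}L_j^{2/q}\|\widehat{U_j}\|_q$.
\end{lemma}

\begin{proof}
Put $\rho_j=L_jL_{j+1}$, with $L_{J+1}=1$, and $Q_j=\partial_{|k_j|}+\frac{n-1}{q|k_j|}$. Integration by parts shows that multiplying $F$ by $\prod_j(1+it_j/\rho_j)$ amounts to replacing $K$ with $\widetilde K=\prod_j(1+\rho_j^{-1}Q_j)K$. Apply H\"older's inequality in $t$, the Hausdorff--Young inequality in $s$, and H\"older's inequality in $\omega$. The $q$th power of $s_j^{(n-1)/q}$ is the Jacobian of polar coordinates, so
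$$
\|F\|_1\le C^J\prod_j\rho_j^{1/q}\,\|\widetilde K\|_{L^q(\R^{nJ})}\le C^J\prod_jL_j^{2/q}\,\|\widetilde K\|_{L^q(\R^{nJ})}.
$$
Since $q<n$, Hardy's inequality gives $\|Q_jg\|_q\les\|\nabla_{k_j}g\|_q$. Using this in one variable at a time,
$$
\|\widetilde K\|_q\le C^J\sum_{\mathcal J\subset\{1,\dots,J\}}\Big\|\prod_{j\in\mathcal J}(\rho_j^{-1}\nabla_{k_j})K\Big\|_q.
$$
A derivative in $k_j$ falls on $\widehat{U_j}$ or on $\widehat{U_{j+1}}$. By Bernstein's inequality it costs at most $C\max(L_j,L_{j+1})\le C\rho_j$ in $L^q$. Finally, the $L^q$ norm of a product $\prod_jg_j(k_j-k_{j-1})$ is $\prod_j\|g_j\|_q$. Thus $\|\widetilde K\|_q\le C^J\prod_j\|\widehat{U_j}\|_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Born}]
Expand each factor $V$ as $\sum_LV_L$ and mollify each $V_L$, which does not increase $\|\widehat{V_L}\|_q$. Because $G_\mu\in L^1+L^\infty$, the resulting approximations to $(\mR_0(|\eta|)V)^Je_\eta$ converge pointwise and boundedly. It therefore suffices to prove both estimates for
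$$
u(x,\eta)=\big[\mR_0(|\eta|)U_J\cdots\mR_0(|\eta|)U_1e_\eta\big](x),
$$
with the constant $\prod_jC\lambda^{-\gamma}L_j^{2/q}\|\widehat{U_j}\|_q$. By Fourier inversion and \eqref{eq:factor},
$$
u(x,\eta)=(2\pi)^{-nJ}\lim_{\eps\to0^+}\int_{\R^{nJ}}e^{ix\cdot(\eta+k_J)}K(k)\prod_{j=1}^J\frac{P(k_j,\eta)}{|k_j|^2+2k_j\cdot\eta-i\eps}\,dk.
$$
Write $k_j=s_j\omega_j$, insert
$$
\frac{s_j^{n-1}}{s_j^2+2s_j\omega_j\cdot\eta-i\eps}=is_j^{n-2}\int_0^\infty e^{-it_j(s_j+2\omega_j\cdot\eta)}e^{-\eps t_j/s_j}\,dt_j,
$$
and integrate in $s$ first.

We may then set $\eps=0$. Indeed, for $c\geq0$ the function $se^{-c/s}$ vanishes at $0$, is convex, and has derivative in $[0,1]$. Extended by zero to $s<0$, it has a second derivative of total mass at most one. Moreover $s^{n-3}$ is a polynomial, $K$ is a Schwartz function, and $P(\cdot,\eta)$ is $C^2$ with bounded derivatives because $2\alpha>2$. So, for fixed $x$ and $\eta$, two integrations by parts in each $s_j$ bound the $s$ integral by a multiple of $\prod_j\la t_j\ra^{-2}$, uniformly in $\eps$ and $\omega$. Dominated convergence applies.

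Next write $s_j^{n-2}=s_j^{(n-1)/q}s_j^\theta$ and apply Lemma~\ref{lem:nu} to each $s_j^\theta P(s_j\omega_j,\eta)$. This gives
$$
u(x,\eta)=\frac{i^J}{(2\pi)^{nJ}}\iint\!\!\int_{(0,\infty)^J}F(\omega,\tau)\,e_\eta\Big(x+\sum_{j}(b_j-2t_j\omega_j)\Big)\,dt\,d\omega\,d\nu_\lambda^{\otimes J}(a,b),
$$
where $\tau_j=t_j-a_j\cdot\omega_j$ for $j<J$, and $\tau_J=t_J-(a_J+x)\cdot\omega_J$. The integral converges absolutely. Taking $\tau$ as the variable in place of $t$, the argument of $e_\eta$ becomes
$$
\Phi(x)=x-2(x\cdot\omega_J)\omega_J+\sum_j\big(b_j-2(\tau_j+a_j\cdot\omega_j)\omega_j\big).
$$
For fixed $(\tau,\omega,a,b)$ this is a rigid motion of $x$. Neither $\Phi$ nor the domain of integration depends on $\eta$. Hence $|u|\le\|\nu_\lambda\|^J\|F\|_1$ and
$$
\Big|(2\pi)^{-n}\int u(x,\eta)\widehat f(\eta)\,d\eta\Big|\le\iint\!\!\int_{\R^J}|F(\omega,\tau)|\,|f(\Phi(x))|\,d\tau\,d\omega\,d|\nu_\lambda|^{\otimes J}.
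$$
By Minkowski's inequality, the right side has $L^p$ norm at most $\|\nu_\lambda\|^J\|F\|_1\|f\|_p$. Lemmas~\ref{lem:nu} and \ref{lem:F} finish the proof.
\end{proof}

\section{Low Energies}\label{sec:low}

Fix any $\Lambda\in2^{\mathbb Z}$. It need not be small, and constants in this section and the next may depend on it.

\begin{prop}\label{prop:low}
Assume i) and iv). For $p=1$ and $p=\infty$, and Schwartz $f$,
$$
\Big\|\sum_{\lambda_0\le\lambda\le\Lambda}(I-W_-)\Pi_\lambda f\Big\|_p\les\|f\|_p,
$$
uniformly in $\lambda_0\in2^{\mathbb Z}$. The sum is over dyadic $\lambda$.
\end{prop}

Let
$$
d=\tfrac{n-1}2,\qquad N=\lceil\tfrac n2\rceil+1,\qquad 0<\delta<\min(1,n-2\alpha),\qquad\mD=\mu\partial_\mu.
$$
Then $N-d>1$ and $n_\star=n+2(N-d)$. By i) we can fix $\kappa>N-d$ with $\beta>n+2\kappa$. Let $Y$ be the Banach space of continuous functions $u$ with $\la x\ra^{-\kappa}u(x)\to0$ at infinity, normed by $\sup\la x\ra^{-\kappa}|u(x)|$. With $v(x)=\la x\ra^{\kappa-\beta}$ we have
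\begin{equation}\label{eq:v}
|Vu|\les v\,\|u\|_Y,\qquad\la x\ra^\kappa v\in L^1\cap L^\infty.
\end{equation}
The following lemma is proved in Section~\ref{sec:inv}.

\begin{lemma}\label{lem:inv}
Assume i) and iv). The inverse $S(\mu)=(I+\mR_0(\mu)V)^{-1}$ exists on $Y$ for every $\mu\ge0$, and \eqref{eq:stat} holds. In operator norm, $S$ is of class $C^N$ on $(0,\infty)$, and
$$
\big\|\mD^k(S(\mu)-S(0))\big\|_{Y\to Y}\les\mu^\delta,\qquad0<\mu\le2\Lambda,\quad0\le k\le N.
$$
\end{lemma}

We also need the free kernels. Call a smooth function $a$ on $[0,\infty)$ an \emph{amplitude} if $|(r\partial_r)^ka(r)|\les\la r\ra^{-d}$ for all $k\geq0$. We quote two consequences of the asymptotics of Bessel and Hankel functions \cite[Chapter VII]{Wat}. First, the convolution kernel of $(-\Delta-1-i0)^{-1}$ equals $e^{i|x|}a_0(|x|)$ for $|x|\ge1$. Second,
\begin{equation}\label{eq:E}
E_\mu(x):=(2\pi)^{-n}\int_{|\eta|=\mu}e^{ix\cdot\eta}\,dS(\eta)=\mu^{n-1}\sum_\pm e^{\pm i\mu|x|}a_\pm(\mu|x|).
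\end{equation}
Here $a_0$ and $a_\pm$ are amplitudes, each asymptotic to a nonzero multiple of $r^{-d}$.

\begin{lemma}\label{lem:G}
For $\mu>0$ we have $G_\mu=A_\mu+B_\mu$, where $A_\mu(x)=\mu^{n-2\alpha}e^{i\mu|x|}a(\mu|x|)$ for an amplitude $a$, and for all $k\ge0$,
$$
\|\mD^kB_\mu\|_1\les\mu^{-2\alpha},\qquad|\mD^k(B_\mu-G_0)(x)|\les\mu^\delta|x|^{2\alpha-n+\delta}.
$$
\end{lemma}

\begin{proof}
Define $\widehat A=\alpha^{-1}\chi(|\xi|/2)(|\xi|^2-1-i0)^{-1}$ and $B=G_1-A$. The function $A$ is smooth and radial. Since $(1-\chi(|\xi|/2))/(|\xi|^2-1)$ is a smooth symbol, $\alpha A$ agrees with $e^{i|x|}a_0(|x|)$ on $|x|\geq1$ up to a Schwartz function. So $A=e^{i|x|}a(|x|)$ for an amplitude $a$.

The quotient $(|\xi|^2-1)/(|\xi|^{2\alpha}-1)$ equals $1/\alpha$ on the unit sphere. By \eqref{eq:factor} the singularities there cancel, and $\widehat B$ is smooth for $\xi\ne0$. It is $\widehat B(0)+O(|\xi|^2)$ near zero and $|\xi|^{-2\alpha}+O(|\xi|^{-4\alpha})$ near infinity, with the corresponding bounds on derivatives. Thus Lemma~\ref{lem:FT}(a) applies to $\widehat B-\widehat B(0)\chi(|\xi|)$, and part (b) applies to $\widehat B-|\xi|^{-2\alpha}$ with $s=2\alpha+\delta$. Both hypotheses are preserved by $\xi\cdot\nabla_\xi$, so
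$$
(x\cdot\nabla)^kB\in L^1,\qquad|(x\cdot\nabla)^k(B-G_0)(x)|\les|x|^{2\alpha-n+\delta}.
$$
Now put $B_\mu(x)=\mu^{n-2\alpha}B(\mu x)$, and note that this scaling fixes $G_0$.
\end{proof}

The next lemma is the only oscillatory estimate of this section. For a family $m_\mu$ of complex measures on $\R^n$ that is $C^N$ in total variation norm, define the positive measure
$$
[m]_\lambda=\sum_{k=0}^N\int_{\lambda/2}^{2\lambda}|\mD^km_\mu|\,\frac{d\mu}\mu.
$$

\begin{lemma}\label{lem:osc}
For $\lambda>0$, $r\ge0$ and $y\in\R^n$,
$$
\Big|\int_0^\infty\!\!\int\varphi(\mu/\lambda)e^{i\mu r}E_\mu(w-y)\,m_\mu(dw)\,d\mu\Big|\les\int\frac{\lambda^n\,[m]_\lambda(dw)}{\la\lambda(w-y)\ra^{d}\,\la\lambda(r-|w-y|)\ra^{N}}.
$$
\end{lemma}

\begin{proof}
Insert \eqref{eq:E}. With $\rho=r\pm|w-y|$, write
$$
e^{i\mu\rho}=(1+\lambda\partial_\mu)^N\big[(1+i\lambda\rho)^{-N}e^{i\mu\rho}\big]
$$
and integrate by parts in $\mu$. This is permitted because the bracket and its first $N$ derivatives in $\mu$ are bounded in $w$. Every power of $\lambda\partial_\mu$ applied to $\varphi(\mu/\lambda)\mu^{n-1}a_\pm(\mu|w-y|)$ is $O(\lambda^{n-1}\la\lambda(w-y)\ra^{-d})$, and $|\rho|\ge|r-|w-y||$.
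\end{proof}

The resulting kernels are integrated by means of
\begin{equation}\label{eq:schur}
\sup_{r\ge0}\int_{\R^n}\frac{dy}{\la r\ra^d\la y\ra^d\la r-|y|\ra^N}\les\int_\R\la s\ra^{d-N}\,ds<\infty.
\end{equation}
This follows in polar coordinates from $n-1=2d$ and $\la y\ra^d\les\la r\ra^d\la r-|y|\ra^d$.

\begin{proof}[Proof of Proposition~\ref{prop:low}]
By the Riesz representation theorem, there are measures $T_\mu^z$ with $V(z)(S(\mu)u)(z)=\int u(w)\,T^z_\mu(dw)$ for $u\in Y$. Lemma~\ref{lem:inv} and \eqref{eq:v} give the total variation bounds
\begin{equation}\label{eq:T}
\|T_0^z\|+\|\mD^kT^z_\mu\|\les v(z),\qquad\|\mD^k(T_\mu^z-T_0^z)\|\les\mu^\delta v(z)
\end{equation}
for $0<\mu\le2\Lambda$ and $k\le N$. Since $I-S(\mu)=\mR_0(\mu)VS(\mu)$, formula \eqref{eq:stat} shows that $(I-W_-)\Pi_\lambda$ has the kernel
$$
\int_{\R^n}\int_0^\infty\!\!\int\varphi(\mu/\lambda)\,G_\mu(x-z)\,E_\mu(w-y)\,T_\mu^z(dw)\,d\mu\,dz.
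$$
Split it as $K^A_\lambda+K^B_\lambda$ according to $G_\mu=A_\mu+B_\mu$. We apply Lemma~\ref{lem:osc} three times, each time with $x$ and $z$ fixed.

\smallskip\noindent\emph{The term $K^A_\lambda$.} Take $r=|x-z|$ and $m_\mu=\mu^{n-2\alpha}a(\mu r)T_\mu^z$. Then
$$
|K_\lambda^A(x,y)|\les\lambda^{n-2\alpha}\iint\frac{\lambda^n\,[T^z]_\lambda(dw)\,dz}{\la\lambda(x-z)\ra^d\la\lambda(w-y)\ra^d\la\lambda(|x-z|-|w-y|)\ra^N}.
$$
The measure $[T^z]_\lambda(dw)\,dz$ has mass $O(\|v\|_1)$. By \eqref{eq:schur}, the integral of $|K^A_\lambda|$ in either variable is $O(\lambda^{n-2\alpha})$, uniformly in the other. So $K_\lambda^A$ has norm $O(\lambda^{n-2\alpha})$ on both $L^1$ and $L^\infty$.

\smallskip\noindent\emph{The term $K^B_\lambda$ on $L^1$.} Take $r=0$ and $m_\mu=B_\mu(x-z)T_\mu^z$, and discard the denominator in Lemma~\ref{lem:osc}. This gives
$$
\int|K_\lambda^B(x,y)|\,dx\les\lambda^n\|v\|_1\sum_{k=0}^N\int_{\lambda/2}^{2\lambda}\|\mD^kB_\mu\|_1\frac{d\mu}\mu\les\lambda^{n-2\alpha}.
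$$

\smallskip\noindent\emph{The term $K^B_\lambda$ on $L^\infty$.} Let $K_\lambda^0$ be the kernel of $\mR_0(0)VS(0)\Pi_\lambda$. The difference $K_\lambda^B-K^0_\lambda$ corresponds to $r=0$ and
$$
m_\mu=(B_\mu-G_0)(x-z)\,T^z_\mu+G_0(x-z)\,(T_\mu^z-T_0^z).
$$
By Lemma~\ref{lem:G}, \eqref{eq:schur} and \eqref{eq:T},
$$
\int|K^B_\lambda-K_\lambda^0|(x,y)\,dy\les\lambda^\delta\int\big(|x-z|^{2\alpha-n+\delta}+|x-z|^{2\alpha-n}\big)v(z)\,dz\les\lambda^\delta.
$$

All three bounds are summable over dyadic $\lambda\le\Lambda$. It remains to sum the operators $K_\lambda^0$ on $L^\infty$, and this sum telescopes. Applied to $f$, it equals $\mR_0(0)VS(0)g$, where
$$
g=\chi(\sqrt{-\Delta}/\Lambda)f-\chi(2\sqrt{-\Delta}/\lambda_0)f,\qquad\|g\|_Y\le\|g\|_\infty\les\|f\|_\infty.
$$
By \eqref{eq:v}, $\|\mR_0(0)VS(0)g\|_\infty\les\|G_0*v\|_\infty\|g\|_Y\les\|f\|_\infty$.
\end{proof}

\section{Proof of Lemma~\ref{lem:inv}}\label{sec:inv}

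\noindent\emph{Compactness and smoothness.} Let $Z=L^1+Y$. From \eqref{eq:v} and $\la x-z\ra\les\la x\ra\la z\ra$ we get
\begin{equation}\label{eq:Z}
\|h*(Vu)\|_Y\les\|h\|_Z\|u\|_Y.
\end{equation}
For $h\in C_c^\infty$, the map $u\mapsto h*(Vu)$ sends the unit ball of $Y$ to a uniformly bounded, uniformly Lipschitz family. It is therefore compact on $Y$ by the Arzel\`a--Ascoli theorem. By density the same holds for every $h\in Z$. In particular $\mR_0(\mu)V$ is compact on $Y$ for all $\mu\ge0$.

By Lemma~\ref{lem:G}, $B_\mu$ is a smooth function of $\mu>0$ with values in $L^1$. For $k\le N$ we have $|\mD^kA_\mu(x)|\les\mu^{n-2\alpha}\la\mu x\ra^{N-d}$. As $N-d<\kappa$, the function $A_\mu$ is $C^N$ with values in $Y$. Combining this bound with the last estimate of Lemma~\ref{lem:G},
\begin{equation}\label{eq:GZ}
\|\mD^k(G_\mu-G_0)\|_Z\les\mu^\delta,\qquad0<\mu\le2\Lambda,\quad0\le k\le N.
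\end{equation}

Let $G_{\mu,\eps}$ be the convolution kernel of $(H_0-\mu^{2\alpha}-i\eps)^{-1}$. We claim that
\begin{equation}\label{eq:lim}
G_{\mu,\eps}\to G_\mu\quad\text{in }Z\quad\text{as }\eps\to0^+,
\end{equation}
uniformly for $\mu$ in a compact subset of $(0,\infty)$. Split the symbol using $\psi(|\xi|)$, where $\psi\in C_c^\infty(0,\infty)$ equals one near that set. The part with $1-\psi$ contributes $O(\eps)$ to $G_{\mu,\eps}-G_\mu$ in $L^1$, by Lemma~\ref{lem:FT}(a) applied after subtracting a multiple of $\chi(|\xi|)$. The other part of $G_{\mu,\eps}$ is
$$
\int_0^\infty\frac{\psi(\rho)E_\rho}{\rho^{2\alpha}-\mu^{2\alpha}-i\eps}\,d\rho.
$$
In the variable $\rho^{2\alpha}$ this is the Cauchy integral of a compactly supported $C^1$ function with values in $Y$, so it converges uniformly. This proves \eqref{eq:lim}.

\smallskip\noindent\emph{Invertibility.} By the Fredholm alternative, we must show that $u=0$ whenever $u\in Y$ and $u=-\mR_0(\mu)Vu$. Put $g=Vu$.

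If $\mu=0$, then $Hu=0$ in the sense of distributions and $|u|\les|x|^{2\alpha-n}*v\les\la x\ra^{2\alpha-n}$. Thus $\la x\ra^{-\alpha}u\in L^2$, and $u\in L^2$ when $n>4\alpha$. Since zero energy is regular, $u=0$.

If $\mu>0$, we use that $\int u\overline g=\int V|u|^2$ is real. By \eqref{eq:lim} and Plancherel's theorem,
$$
0=\lim_{\eps\to0^+}\int\frac{\eps\,|\widehat g(\xi)|^2}{(|\xi|^{2\alpha}-\mu^{2\alpha})^2+\eps^2}\,d\xi=\frac{\pi}{2\alpha\mu^{2\alpha-1}}\int_{|\xi|=\mu}|\widehat g|^2\,dS.
$$
So $\widehat g$ vanishes on the sphere $|\xi|=\mu$. By \eqref{eq:v}, $\widehat g$ is Lipschitz and lies in $L^2$. Hence $\widehat g/(|\xi|^{2\alpha}-\mu^{2\alpha})$ belongs to $\la\xi\ra^{-2\alpha}L^2$, and by dominated convergence it equals $-\widehat u$. Therefore $u$ is in the domain of $H$ and $Hu=\mu^{2\alpha}u$. By iv), $u=0$.

By \eqref{eq:Z} and \eqref{eq:GZ}, the inverse $S(\mu)$ is continuous on $[0,\infty)$, hence bounded on $[0,2\Lambda]$, and it is $C^N$ for $\mu>0$. The estimates of the lemma follow from \eqref{eq:GZ} and the identities
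$$
S(\mu)-S(0)=-S(\mu)\big(\mR_0(\mu)-\mR_0(0)\big)VS(0),\qquad\mD S=-S\,(\mD\mR_0)V\,S.
$$

\smallskip\noindent\emph{The stationary representation.} Let $\widehat f\in C_c^\infty(\R^n\setminus\{0\})$. Then $W_-f$ is the $L^2$ limit, as $\eps\to0^+$, of the Abel means
\begin{align*}
\eps\int_0^\infty e^{-\eps t}e^{-itH}e^{itH_0}f\,dt&=f-i\int_0^\infty e^{-\eps t}e^{-itH}Ve^{itH_0}f\,dt\\
&=(2\pi)^{-n}\int\big[e_\eta-(H-\zeta)^{-1}Ve_\eta\big]\widehat f(\eta)\,d\eta,
\end{align*}
where $\zeta=|\eta|^{2\alpha}+i\eps$. By \eqref{eq:Z} and \eqref{eq:lim}, for small $\eps$ the equation $u_\eps+(H_0-\zeta)^{-1}Vu_\eps=e_\eta$ has a solution in $Y$, and $u_\eps\to S(|\eta|)e_\eta$ in $Y$ uniformly on the support of $\widehat f$. Since $Vu_\eps\in L^2$, the difference $u_\eps-e_\eta$ lies in the domain of $H$ and satisfies $(H-\zeta)(u_\eps-e_\eta)=-Ve_\eta$. So $u_\eps$ is the bracket above, and \eqref{eq:stat} follows. \qed

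\section{High Energy}\label{sec:high}

We first check that the hypotheses of Theorem~\ref{thm:main} allow us to use Theorem~\ref{thm:Born}.

\begin{lemma}\label{lem:X}
Under i), ii) and iii), $\|V\|_{X_q}<\infty$ for some $q$ satisfying \eqref{eq:q}.
\end{lemma}

\begin{proof}
The Fourier transform of $\varphi(|x|/L)\la x\ra^{-\sigma}$ has $L^1$ norm $O(L^{-\sigma})$. Hence
$$
\|V\|_{X_q}\les\|\mF(\la x\ra^\sigma V)\|_q\qquad\text{if }\sigma>2/q.
$$
In particular $\|V\|_{X_2}<\infty$ by i). If $n<4\alpha-1$, then $q=2$ satisfies \eqref{eq:q}.

If $n\geq4\alpha-1$, then $\|V\|_{X_q}<\infty$ for some $q<\frac{n-1}{n-2\alpha}\le2$. For $n>4\alpha-1$ this follows from iii). For $n=4\alpha-1$ it follows from ii) and H\"older's inequality, with $q$ just below $2$. If this $q$ is less than $\frac{n-1}{n-2}$, we raise it to that value. This is allowed because H\"older's inequality gives $\|V\|_{X_{\tilde q}}\le\|V\|_{X_q}+\|V\|_{X_2}$ for $q\le\tilde q\le2$.
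\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $q$ from Lemma~\ref{lem:X} and $C$ from Theorem~\ref{thm:Born}. Choose $\Lambda\in2^{\mathbb Z}$ with $C\Lambda^{-\gamma}\|V\|_{X_q}\le\frac12$. For $\lambda>\Lambda$ and $\lambda/2\le|\eta|\le2\lambda$, the series $\sum_{J\ge0}(-\mR_0(|\eta|)V)^Je_\eta$ converges uniformly in $x$ and $\eta$, hence in $Y$. Its sum solves $(I+\mR_0(|\eta|)V)u=e_\eta$, so it equals $S(|\eta|)e_\eta$. By \eqref{eq:stat} and Theorem~\ref{thm:Born}, for Schwartz $f$,
$$
\|(I-W_-)\Pi_\lambda f\|_p\le\sum_{J\ge1}\|W_J\Pi_\lambda f\|_p\les\lambda^{-\gamma}\|f\|_p.
$$
This is summable over dyadic $\lambda>\Lambda$, and Proposition~\ref{prop:low} covers $\lambda\le\Lambda$. Since $\sum_\lambda\Pi_\lambda f=f$ in $L^2$, passing to an almost everywhere convergent subsequence gives $\|W_-f\|_p\les\|f\|_p$ for $p=1$ and $p=\infty$.

Truncation and mollification extend these two bounds to $f\in L^2\cap L^p$, and interpolation gives all $1\le p\le\infty$. For $p<\infty$ the operator extends to $L^p$ by density. For $p=\infty$ the extension is the adjoint of $W_-^*$, which is bounded on $L^1$ by duality.
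\end{proof}

\section{Proof of Proposition~\ref{prop:sharp}}\label{sec:sharp}

Since $n>4\alpha-1$, we have $b:=n-2\alpha-d>0$ and $\frac{n-1}{n-2\alpha}<2$. Our potentials will have bounded Fourier transforms, so we may decrease $q$ and assume $q<2$. Fix $s$ with $0<\frac{n-1}q-d<s<b$, and let $\Omega=\{1\le|x|\le2\}$. We have
\begin{equation}\label{eq:agmon}
\|\mR_0(\mu)\|_{L^2(\Omega)\to L^2(\Omega)}\les\la\mu\ra^{1-2\alpha},\qquad\mu\ge0.
\end{equation}
For $\mu\le1$ this follows from Lemma~\ref{lem:G}. For $\mu\ge1$, the operator $\mR_0(\mu)$ differs from $\alpha^{-1}\mu^{2-2\alpha}(-\Delta-\mu^2-i0)^{-1}$ by a Fourier multiplier of size $O(\mu^{-2\alpha})$. We then use Agmon's estimate \cite{Agm},
$$
\|\la x\ra^{-1}(-\Delta-\mu^2-i0)^{-1}\la x\ra^{-1}\|_{L^2\to L^2}\les\mu^{-1},\qquad \mu\geq1.
$$

Consider the Banach space of real functions supported in $\Omega$ with finite norm $\|V\|_\infty+\|\widehat V\|_q$. Let $\mathcal B$ be an open ball about zero, so small that $\mR_0(\mu)V$ has norm at most $\frac12$ on $L^2(\Omega)$ for all $V\in\mathcal B$ and $\mu\geq0$. Compact support gives $\mF(\la x\ra^\sigma V)\in L^q$ for all $\sigma$.

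Every $V\in\mathcal B$ satisfies iv). Indeed, suppose that $Hu=\mu^{2\alpha}u$ with $u$ in the relevant class. It suffices to show $u=-\mR_0(\mu)Vu$, since this forces $u=0$ on $\Omega$ and then everywhere. For $\mu>0$, let $\eps\to0^+$ in $u=-(H_0-\mu^{2\alpha}-i\eps)^{-1}(Vu+i\eps u)$, using \eqref{eq:lim} and the absence of eigenvalues of $H_0$. For $\mu=0$, the function $u+\mR_0(0)Vu$ is annihilated by $H_0$, so it is a polynomial. It lies in $\la x\ra^{\alpha+}L^2$ and $\alpha<n/2$, so it vanishes.

Let $\phi\in C_c^\infty(-1,1)$. For $\lambda\ge2$ define test functions by $\widehat{g_\lambda}(\eta)=\lambda^{-d}\phi^{(N)}(|\eta|-\lambda)$, that is,
$$
g_\lambda=\lambda^{-d}\int\phi^{(N)}(\mu-\lambda)E_\mu\,d\mu.
$$
For $\mu\geq 1$, \eqref{eq:E} gives $|E_\mu(x)|\les\mu^d$ when $|x|\ge1$, and $|\partial_\mu^NE_\mu(x)|\les\mu^d$ when $|x|\le1$. Hence $\|g_\lambda\|_\infty\les1$. By \eqref{eq:stat}, the function $(I-W_-)g_\lambda$ is continuous, and its value at the origin is
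$$
\ell_\lambda(V)=\lambda^{-d}\int\phi^{(N)}(\mu-\lambda)\int_\Omega G_\mu\sum_{J\ge0}V(-\mR_0(\mu)V)^JE_\mu\,dz\,d\mu.
$$
It remains to find $V\in\mathcal B$ with $\sup_\lambda|\ell_\lambda(V)|=\infty$.

Apply \eqref{eq:E}, and Lemma~\ref{lem:G} with $\delta<b$. Uniformly on $\Omega$, as $\mu\to\infty$,
$$
G_\mu(z)=\mu^b|z|^{-d}\big(c_0e^{i\mu|z|}+o(1)\big),\qquad E_\mu(z)=\mu^d|z|^{-d}\Big(\sum_\pm c_\pm e^{\pm i\mu|z|}+o(1)\Big),
$$
with $c_0,c_\pm\ne0$. We estimate the terms with $J\geq1$ by \eqref{eq:agmon}. For $V$ and $V+U$ in $\mathcal B$, this gives
\begin{multline}\label{eq:diff}
\ell_\lambda(V+U)-\ell_\lambda(V)\\
=\lambda^{-d}\int\phi^{(N)}(\mu-\lambda)\int_\Omega G_\mu UE_\mu\,dz\,d\mu+O\big(\lambda^{b+1-2\alpha}\|U\|_\infty\big).
\end{multline}
In particular each $\ell_\lambda$ is continuous on $\mathcal B$.

Take $U_\lambda(x)=\lambda^{-s}\cos(2\lambda|x|)\psi(|x|)$, where $\psi\in C_c^\infty(1,2)$ is nonnegative and not zero. By \eqref{eq:E} and integration by parts in $|x|$,
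$$
|\widehat{U_\lambda}(\xi)|\les\lambda^{-s}\la\xi\ra^{-d}\la|\xi|-2\lambda\ra^{-M}\qquad\text{for every }M.
$$
Thus $\|\widehat{U_\lambda}\|_q\les\lambda^{\frac{n-1}q-d-s}$, and $U_\lambda\to0$ in our Banach space. On the other hand, \eqref{eq:diff} yields, for each $V\in\mathcal B$,
$$
\ell_\lambda(V+U_\lambda)-\ell_\lambda(V)=\lambda^{b-s}\Big(c\int\psi(r)\,r^N\widehat\phi(-2r)\,dr+o(1)\Big),\qquad c\ne0.
$$
The integral is nonzero if $\phi$ is a sufficiently narrow nonnegative bump at the origin. The difference then tends to infinity in modulus. Consequently each closed set $\{V\in\mathcal B:\sup_\lambda|\ell_\lambda(V)|\le j\}$, $j\in\mathbb N$, has empty interior. By Baire's theorem these sets do not cover $\mathcal B$. \qed

\begin{thebibliography}{99}

\bibitem{Agm} S. Agmon, \emph{Spectral properties of Schr\"odinger operators and scattering theory}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 2 (1975), 151--218.

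\bibitem{Bec} M. Beceanu, \emph{Structure of wave operators in $\R^3$}, arXiv:1101.0502.

\bibitem{BS} M. Beceanu and W. Schlag, \emph{Structure formulas for wave operators}, Amer. J. Math. 142 (2020), 751--807.

\bibitem{BCL} H. Bostelmann, D. Cadamuro and G. Lechner, \emph{High energy bounds on wave operators}, arXiv:1912.11092.

\bibitem{CMY} H. Cheng, C. Miao and X. Yao, \emph{Endpoint mapping properties of wave operators for Schr\"odinger operators in dimensions $n\ge3$}, arXiv:2610.00869.

\bibitem{CSWY1} H. Cheng, A. Soffer, Z. Wu and X. Yao, \emph{The $L^p$-boundedness of wave operators for higher order Schr\"odinger operator with zero singularities in low odd dimensions}, arXiv:2505.07009.

\bibitem{CSWY2} H. Cheng, A. Soffer, Z. Wu and X. Yao, \emph{The $L^p$-boundedness of wave operators for higher order Schr\"odinger operator with zero singularities in low even dimensions}, arXiv:2611.35476.

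\bibitem{DF} P. D'Ancona and L. Fanelli, \emph{$L^p$-boundedness of the wave operator for the one dimensional Schr\"odinger operator}, Comm. Math. Phys. 268 (2006), 415--438.

\bibitem{EGGcounter} M. B. Erdo\u{g}an, M. Goldberg and W. R. Green, \emph{Counterexamples to $L^p$ boundedness of wave operators for classical and higher order Schr\"odinger operators}, J. Funct. Anal. 285 (2023); arXiv:2206.12929.

\bibitem{EGGdisp} M. B. Erdo\u{g}an, M. Goldberg and W. R. Green, \emph{Dispersive estimates for fractional order Schr\"odinger operators}, arXiv:2509.18002.

\bibitem{EGG} M. B. Erdo\u{g}an, M. Goldberg and W. R. Green, \emph{The $L^p$-continuity of wave operators for fractional order Schr\"odinger operators}, arXiv:2509.18003.

\bibitem{EG1} M. B. Erdo\u{g}an and W. R. Green, \emph{The $L^p$-continuity of wave operators for higher order Schr\"odinger operators}, Adv. Math. 404 (2022); arXiv:2107.09620.

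\bibitem{EG2} M. B. Erdo\u{g}an and W. R. Green, \emph{A note on endpoint $L^p$-continuity of wave operators for classical and higher order Schr\"odinger operators}, J. Differential Equations 355 (2023); arXiv:2207.14264.

\bibitem{GV} M. Goldberg and M. Visan, \emph{A counterexample to dispersive estimates for Schr\"odinger operators in higher dimensions}, Comm. Math. Phys. 266 (2006), 211--238.

\bibitem{Ike} T. Ikebe, \emph{Eigenfunction expansions associated with the Schroedinger operators and their applications to scattering theory}, Arch. Rational Mech. Anal. 5 (1960), 1--34.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics III: Scattering Theory}, Academic Press, 1979.

\bibitem{Wat} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{Yaj} K. Yajima, \emph{The $W^{k,p}$-continuity of wave operators for Schr\"odinger operators}, J. Math. Soc. Japan 47 (1995), 551--581.

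\bibitem{ZHZ} R. Zhang, T. Huang and Q. Zheng, \emph{The scattering of fractional Schr\"odinger operators with short range potentials}, arXiv:2001.01962.

\end{thebibliography}

\end{document}
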